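\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Th}{Th}
\newcommand{\bN}{\mathbf N}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bF}{\mathbf F}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A trichotomy for inner ultrahomogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C45, 03C15, 03E15, 20A15, 20F50}
\keywords{inner ultrahomogeneous group, Hall's universal group, straight maximality, ample generic automorphisms}

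\begin{document}

\begin{abstract}
We give a short proof of Rzepecki's main theorem on inner ultrahomogeneous groups. It rests on an elementary trichotomy: such a group is one of $S_1,S_2,S_3$, or it is torsion and contains every finite abelian group, or it contains $\bZ^n$ for every $n$. In particular, there is no infinite example of finite exponent, a case that the original proof had to treat separately. We also show that every infinite inner ultrahomogeneous group is straightly maximal. These two results answer questions of Rzepecki.
\end{abstract}

\maketitle

\section{Introduction}

In Hall's universal locally finite group \cite{Hal59}, every isomorphism between finitely generated subgroups is a conjugation. Rzepecki \cite{Rze24} called groups with this property \emph{inner ultrahomogeneous}, and showed that much of what is true of Hall's group, such as the existence of ample generic automorphisms \cite{Song}, holds for wide classes of them.

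The only finite examples are $S_1$, $S_2$ and $S_3$. This follows from a theorem of Nomura \cite[Theorem 1]{Nom78}; see also \cite{LW93} for groups in which all automorphisms of all subgroups are conjugations. Whether there is an infinite example of finite exponent was left open in \cite{Rze24}. The proof given there, which is the only one we know, allows for that possibility. It bounds the abelian subgroups of such a group by a chain of estimates ending in the number $2^{100}$. It then needs separate arguments for the centre, the automorphisms and saturation, and it quotes the finite classification.

We replace all of this with one question about a torsion inner ultrahomogeneous group: does it have an element of order $4$? If not, counting involutions shows that it has at most six elements. If so, one explicit automorphism enlarges any finite abelian $2$-subgroup containing that element, and all finite abelian groups soon appear. No classification theorem is quoted.

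The second simplification is in the model theory. We find one formula which, in any infinite inner ultrahomogeneous group, defines all subsets of arbitrarily large finite sets. This gives the strict order property, TP$_2$ and straight maximality together, and needs no assumption on the orders of elements.

Here is the theorem of \cite{Rze24}, with all its parts and in its original order.

\begin{mainthm}
Let $\Gamma$ be an inner ultrahomogeneous group.
\begin{enumerate}
\item\label{m1} Either $|\Gamma|\le 6$, or $\Gamma$ is infinite and is neither $\aleph_0$-saturated nor $\aleph_0$-categorical.
\item\label{m2} $\Gamma$ is uniformly simple in each of these cases: it is torsion and contains all finite groups; its age is closed under $*\bZ$; it is torsion-free.
\item\label{m3} Suppose $\Age(\Gamma)$ is closed under $\times$ or under $\times\bZ$ (closure under free products or under finitary HNN-extensions is enough for this). If $\Gamma$ is countable, it has ample generic automorphisms.
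\item\label{m4} If $Z(\Gamma)\neq 1$, then $\Gamma$ has exactly one involution, $Z(\Gamma)$ is generated by it, and either $|\Gamma|=2$ or $\Gamma$ is not torsion.
\item\label{m5} Suppose the exponent of $\Gamma$ is finite. Then $\Aut(\Gamma/A)=1$ for some finitely generated $A\le\Gamma$, all automorphisms of $\Gamma$ are inner, and $\Aut(\Gamma)\cong\Gamma$ unless $|\Gamma|=2$.
\item\label{m6} The exponent of $\Gamma$ is infinite exactly when $\Gamma$ contains $(\bZ/2\bZ)^6$ or an abelian group of order at least $2^{100}$.
\item\label{m7} Suppose the exponent of $\Gamma$ is infinite. If $\Gamma$ is torsion, it contains all countable torsion abelian groups; otherwise it contains all countable torsion-free abelian groups and all countable free groups. In both cases $\Th(\Gamma)$ does not eliminate quantifiers, is not small, and has the strict order property, TP$_2$ and IP$_n$ for all $n$ (so it is unstable and has the independence property).
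\item\label{m8} Suppose $\Age(\Gamma)$ has disjoint amalgamation (as it does when it is closed under amalgamated free products or is the class of finite groups). Then $C^2(A_0)=\langle A_0\rangle$ for all finite $A_0\subseteq\Gamma$, so the $n$-generated subgroups are uniformly definable for each $n$.
\item\label{m9} $\Gamma$ is straightly maximal if it has elements of every finite order, and in particular if it is torsion of infinite exponent.
\end{enumerate}
\end{mainthm}

\begin{proof}
By Theorem~\ref{thm:trichotomy}, either $\Gamma$ is one of $S_1,S_2,S_3$, or it has infinite exponent and contains the groups listed in \eqref{m7}, among them an infinite abelian group. This gives \eqref{m6} and the algebraic parts of \eqref{m1} and \eqref{m7}. It also gives \eqref{m5}: take $A=\Gamma$, apply the definition to the automorphisms of this finite group, and note that $S_1$ and $S_3$ are centreless.

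The rest of \eqref{m1} and \eqref{m7}, together with \eqref{m9}, follows from Propositions~\ref{prop:qe} and~\ref{prop:small} and Theorem~\ref{thm:sm}.

Parts \eqref{m4}, \eqref{m2} and \eqref{m8} are Propositions~\ref{prop:centre}, \ref{prop:simple} and~\ref{prop:definable}, respectively. Part \eqref{m3} is Theorem~\ref{thm:ample} and Remark~\ref{rem:closure}.
\end{proof}

The new ingredients are Lemmas~\ref{lem:no4} and~\ref{lem:grow}, the resulting trichotomy, and Theorem~\ref{thm:sm} with the general form of Lemma~\ref{lem:double} behind it. The remaining arguments are those of \cite{Rze24} or shortened versions of them, and we credit them where they occur. No result of \cite{Rze24} is assumed.

\subsection*{Structure}
Section~2 fixes terminology, and Section~3 has three lemmas on realising automorphisms by conjugation. Section~4 proves the trichotomy and the other algebraic statements. Section~5 treats the model theory and Section~6 generic automorphisms. Section~7 returns to the examples and questions of \cite{Rze24}.

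\section{Preliminaries}

\subsection{Notation and standard facts}
We write $g^h=h^{-1}gh$, $\bZ_m=\bZ/m\bZ$, $C(A)$ for the centraliser of $A$, and $C^2(A)=C(C(A))$. The age $\Age(\Gamma)$ is the class of finitely generated groups that embed in $\Gamma$, and $\Aut(\Gamma/A)$ is the pointwise stabiliser of $A$. We say that $\Gamma$ \emph{contains} a group if that group embeds in it.

We use the structure theorem for finitely generated abelian groups, with two of its consequences. In a finite abelian group, every quotient is isomorphic to a subgroup, and an element of maximal order generates a direct factor. We also use the fact that $\GL_2(\bZ)$ contains free groups of all finite ranks.

\subsection{Model theory}
An \emph{instance} of a formula $\varphi(\bar x;\bar y)$ is a set defined by $\varphi(\bar x;\bar b)$ for some $\bar b$. By compactness, the properties we need can be checked in a single model. Its theory has
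\begin{itemize}
\item the \emph{strict order property} if the instances of some formula include arbitrarily long strict chains;
\item \emph{TP$_2$} if some formula has, for every $m$, an $m\times m$ array of instances such that the entries of each row are pairwise disjoint, while any choice of one entry from each row has a common point;
\item \emph{IP$_n$} if for some $\varphi(\bar x;\bar y_1,\dots,\bar y_n)$ and every $m$ there are $m$-element sets $Y_1,\dots,Y_n$ such that each subset of $Y_1\times\dots\times Y_n$ is cut out by $\varphi(\bar a;\bar y_1,\dots,\bar y_n)$ for some $\bar a$.
\end{itemize}
The theory is \emph{straightly maximal} if the instances of one formula realise every satisfiable finite Boolean configuration, that is, they include a copy of every nontrivial finite Boolean algebra as an algebra of sets. It is \emph{small} if it has only countably many complete types over $\emptyset$.

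\section{Definitions and first observations}

\begin{definition}
An element $g\in\Gamma$ \emph{induces} an embedding $\sigma\colon A\to\Gamma$ of a subgroup $A\le\Gamma$ if $a^g=\sigma(a)$ for all $a\in A$. The group $\Gamma$ is \emph{inner ultrahomogeneous} if every embedding of a finitely generated subgroup of $\Gamma$ into $\Gamma$ is induced by some element.
\end{definition}

From now on, $\Gamma$ is inner ultrahomogeneous. In particular, elements of the same order are conjugate.

\begin{remark}\label{rem:ext}
If $A\le B$ are both in $\Age(\Gamma)$, then every embedding $A\to\Gamma$ extends to $B$: embed $B$ in any way and correct by a conjugation. Taking unions of chains, we see that $\Gamma$ contains a countable group as soon as it contains all its finitely generated subgroups.
\end{remark}

The next two lemmas are \cite[Lemma 3.9]{Rze24} and a finite form of \cite[Lemma 3.10]{Rze24}. The finite form is all we need, and it is much easier than the general one.

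\begin{lemma}\label{lem:lift}
Let $A,B\le\Gamma$, where $B$ normalises $A$ and $BA$ is finitely generated. Let $\sigma$ be an injective endomorphism of $A$ that commutes with the action of $B$ and fixes $A\cap B$ pointwise. Then $\sigma$ is induced by an element of $C(B)$.
\end{lemma}

\begin{proof}
The map $(b,a)\mapsto(b,\sigma(a))$ is an injective endomorphism of $B\ltimes A$. It is the identity on the kernel $N=\{(x^{-1},x)\mid x\in A\cap B\}$ of the product map onto $BA$. Being injective, it sends no other element into $N$. So it descends to an injective endomorphism of $BA$, and any element inducing that endomorphism will do.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $\Gamma$ be torsion, let $A\le\Gamma$ be finite, and let $Q\le\Aut(A)$ be abelian. Suppose that the fixed points of some $\sigma_0\in Q$ are fixed by all of $Q$. Then $\Gamma$ contains $Q$.
\end{lemma}

\begin{proof}
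Write $Q=\{\sigma_0,\dots,\sigma_k\}$ and let $g_0$ induce $\sigma_0$. Suppose that $g_0,\dots,g_{j-1}$ induce $\sigma_0,\dots,\sigma_{j-1}$ and generate an abelian group $B$. The elements of $A\cap B$ commute with $g_0$, so they are fixed by $\sigma_0$, and hence by $\sigma_j$. By Lemma~\ref{lem:lift}, some $g_j\in C(B)$ induces $\sigma_j$. In the end, $Q$ is a quotient of the finite abelian group $\langle g_0,\dots,g_k\rangle$, so it embeds in that group.
\end{proof}

The third lemma is the device used in \cite[Corollary 4.14 and Lemma 6.2]{Rze24}.

\begin{lemma}\label{lem:free}
If $B\times\bZ^2\in\Age(\Gamma)$, then $B\times F\in\Age(\Gamma)$ for every free group $F$ of finite rank.
\end{lemma}

\begin{proof}
Take free generators $m_1,\dots,m_n$ of a subgroup of $\GL_2(\bZ)$, and let $f_i$ induce $\mathrm{id}_B\times m_i$. The $f_i$ centralise $B$. No nontrivial reduced word in them centralises $\bZ^2$, so they freely generate a group that meets $B$ trivially.
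\end{proof}

\section{Group-theoretic properties}

\subsection{Elements of order four}
We shall twice use the fact that an element of finite order has an odd power whose order is a power of $2$.

\begin{lemma}\label{lem:no4}
If $\Gamma$ is torsion and has no element of order $4$, then it is isomorphic to $S_1$, $S_2$ or $S_3$.
\end{lemma}

\begin{proof}
By passing to an odd power, we see that every automorphism of order $2$ of a finite subgroup is induced by an involution. It follows that $\Gamma$ does not contain $\bZ_2^2$: if an involution $s$ swapped its generators $a,b$, then $(sa)^2=ba$, and $sa$ would have order $4$.

An element of order $n>2$ is inverted by an involution, so it lies in a dihedral group of order $2n$. As this group does not contain $\bZ_2^2$, the number $n$ is odd.

Assume $\Gamma\ne1$. By the above, it has an involution $t$. Moreover $C(t)=\{1,t\}$, since any other element of $C(t)$ would give either a copy of $\bZ_2^2$ or an element of even order greater than $2$.

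Suppose $s\neq t$ is another involution. Then $x=ts$ is inverted by $t$. Its order $n$ exceeds $2$ because $s\notin C(t)$, so $n$ is odd. Let $y$ be any element of order $n$ inverted by $t$. The assignment $t\mapsto t$, $x\mapsto y$ is an isomorphism of dihedral groups. It is induced by an element of $C(t)=\{1,t\}$, so $y=x^{\pm1}$. Taking $y=x^2$ gives $n=3$. This holds for every choice of $s$, so the only involutions besides $t$ are $tx$ and $tx^{-1}$.

Thus $t$ has at most three conjugates and $|\Gamma|\le 2\cdot3$. Since $|C(t)|=2$, the group is $S_2$ or $S_3$.
\end{proof}

The automorphism in the next proof comes from a crossed homomorphism. This is a classical way of producing automorphisms of $p$-groups; compare \cite{Gas66}.

\begin{lemma}\label{lem:grow}
Let $\Gamma$ be torsion. Every finite abelian $2$-subgroup $A\le\Gamma$ with an element of order $4$ lies in a larger finite abelian $2$-subgroup.
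\end{lemma}

\begin{proof}
Let $h$ induce inversion on $A$. The group $A_0=\langle A,h^2\rangle$ is abelian and $h$ does not centralise $A$, so $A_0$ has index $2$ in $D=\langle A,h\rangle$. Choose $a\in A$ that is not a square in $A$, and define $\tau\colon D\to D$ by
\[
\tau(y)=y\quad(y\in A_0),\qquad \tau(y)=ya\quad(y\in hA_0).
\]
This is an automorphism, because $a$ commutes with $A_0$ and $(ya)(y'a)=yy'$ for $y,y'\in hA_0$.

Take an element inducing $\tau$, and let $g$ be its $m$-th power, where $m$ is odd and $g$ has $2$-power order. Then $g$ centralises $A$ and $h^g=ha^m$. On the other hand, $h^x=hx^2$ for all $x\in A$. As $a^m$ is not a square in $A$, we have $g\notin A$, and $\langle A,g\rangle$ is the required group.
\end{proof}

The group $Q$ in the next proof is taken from \cite[Lemma 4.3]{Rze24}.

\begin{lemma}\label{lem:rank}
If $\Gamma$ is torsion and has an element of order $4$, then it contains $\bZ_4\times\bZ_2^r$ for every $r$.
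\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being the hypothesis. By Lemma~\ref{lem:grow}, a copy of $\bZ_4\times\bZ_2^r$ lies in a finite abelian $2$-subgroup of order greater than $8^{r+1}$. That subgroup is a product of at least $r+1$ nontrivial cyclic groups. If there are more than $r+1$, it contains $\bZ_4\times\bZ_2^{r+1}$ and we are done.

Otherwise one factor has order at least $16$. So $\Gamma$ has a subgroup $A=\langle x\rangle\times E$, with $x$ of order $16$ and $E\cong\bZ_2^r$. The automorphisms of $A$ that fix $E$ pointwise and send $x$ to $x^ue$, for $u$ odd and $e\in E$, form a group
\[
Q\cong(\bZ/16\bZ)^\times\times E\cong\bZ_4\times\bZ_2^{r+1}.
\]
Inversion belongs to $Q$. Its fixed points form the group $\langle x^8\rangle\times E$, which $Q$ fixes pointwise. By Lemma~\ref{lem:abelian}, $\Gamma$ contains $Q$.
\end{proof}

\subsection{The trichotomy}
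The following sharpens \cite[Corollary 4.15]{Rze24}, where the first alternative is only that the exponent is finite. The non-torsion case follows the idea of \cite[Proposition 4.12]{Rze24}.

\begin{theorem}\label{thm:trichotomy}
Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\Gamma$ is isomorphic to $S_1$, $S_2$ or $S_3$.
\item[(b)] $\Gamma$ is torsion and contains every countable torsion abelian group.
\item[(c)] $\Gamma$ contains every countable torsion-free abelian group and every countable free group.
\end{enumerate}
\end{theorem}

\begin{proof}
The cases clearly exclude each other. Suppose first that $\Gamma$ is torsion and (a) fails. Let $B$ be a finite abelian group. By Lemmas~\ref{lem:no4} and~\ref{lem:rank}, $\Gamma$ contains the additive group of the group algebra $\bF_4[B]$, which is an elementary abelian $2$-group. The abelian group $\bF_4^\times\times B$ acts on it faithfully by multiplication, and a scalar other than $1$ fixes only $0$. By Lemma~\ref{lem:abelian}, $\Gamma$ contains $B$. Remark~\ref{rem:ext} now gives (b).

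Suppose next that $a\in\Gamma$ has infinite order, and let $p_1,p_2,\dots$ be the primes. We find commuting elements $b_1,b_2,\dots$ with $a^{b_i}=a^{p_i}$. The element $b_1$ exists by inner ultrahomogeneity. Given $b_1,\dots,b_k$, put
\[
B=\langle b_1,\dots,b_k\rangle,\qquad b=b_1\cdots b_k,\qquad P=p_1\cdots p_k,\qquad a_j=a^{b^{-j}}\quad(j\ge0).
\]
Then $a_{j+1}^P=a_j$, so $A=\bigcup_j\langle a_j\rangle$ is a copy of $\bZ[1/P]$, on which $b_i$ acts as multiplication by $p_i$. Hence $B$ normalises $A$, and $BA$ is generated by $a,b_1,\dots,b_k$. Also $A\cap B=1$, since $b_1$ fixes no nontrivial element of $A$. Lemma~\ref{lem:lift}, applied to multiplication by $p_{k+1}$, provides $b_{k+1}$.

By unique factorisation, $b_1^{n_1}\cdots b_k^{n_k}$ centralises $a$ only when all $n_i$ are $0$. So $\Gamma$ contains $\bZ^k$ for every $k$. By Lemma~\ref{lem:free} with $B=1$, it also contains all free groups of finite rank. Remark~\ref{rem:ext} gives (c).
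\end{proof}

\subsection{Centre and simplicity}

\begin{proposition}\label{prop:centre}
If $z\ne1$ is central in $\Gamma$, then $z$ is the only involution of $\Gamma$, and either $|\Gamma|=2$ or $\Gamma$ is not torsion.
\end{proposition}

\begin{proof}
As in \cite[Proposition 4.16]{Rze24}, $z$ is conjugate, hence equal, to every element of its order, including $z^{-1}$. For the last claim, $S_3$ and the groups in Theorem~\ref{thm:trichotomy}(b) have more than one involution.
\end{proof}

A group is \emph{uniformly simple} if, for some $N$, every element is a product of at most $N$ conjugates of any given nontrivial element. The second case below is argued as in \cite[Proposition 4.23]{Rze24}.

\begin{proposition}\label{prop:simple}
$\Gamma$ is uniformly simple if it is torsion and contains all finite groups, if its age is closed under $*\bZ$, or if it is torsion-free.
\end{proposition}

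\begin{proof}
Let $a,b\in\Gamma$ with $a\ne1$, and recall that conjugacy depends only on order.

In the first case, let $a,b$ have orders $n,m$. In $\bZ_m\wr\bZ_n$, let $h$ generate the top group and let $v$ generate one coordinate of the base. Then $h^{-1}h^v=(v^{-1})^hv$ has order $m$. So $b$ is a product of two conjugates of $a$.

In the second case, we may take $t$ of infinite order with $\langle a,b\rangle*\langle t\rangle\le\Gamma$, by Remark~\ref{rem:ext}. The elements $aa^t$, $bt$ and $t^{-1}$ have infinite order, so they are conjugate. Thus $b=(bt)t^{-1}$ is a product of four conjugates of $a$.

In the third case, all nontrivial elements are conjugate.
\end{proof}

\subsection{Definability of subgroups}
A class has \emph{disjoint amalgamation} if any two of its members with a common finitely generated subgroup embed over that subgroup into a third member, with images meeting only in the common subgroup. Amalgamated free products are such amalgams, and the class of finite groups has the property by \cite[Section 2]{Neu60}. The following is \cite[Proposition 4.33]{Rze24}. The argument goes back to Macintyre \cite{Mac72}; see also \cite[Section 4]{SS26}.

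\begin{proposition}\label{prop:definable}
If $\Age(\Gamma)$ has disjoint amalgamation, then $C^2(A_0)=\langle A_0\rangle$ for every finite $A_0\subseteq\Gamma$. Hence the formula $x\in C^2(y_1,\dots,y_n)$ defines the $n$-generated subgroups.
\end{proposition}

\begin{proof}
Clearly $A=\langle A_0\rangle\subseteq C^2(A_0)$. Let $b\notin A$ and $B=\langle A,b\rangle$. Amalgamate two copies of $B$ disjointly over $A$. By Remark~\ref{rem:ext}, we get an embedding $j\colon B\to\Gamma$ that fixes $A$ pointwise and has $B\cap j(B)=A$. An element inducing $j$ centralises $A_0$ but not $b$.
\end{proof}

\section{Model-theoretic properties}

In this section $\Gamma$ is infinite. By Theorem~\ref{thm:trichotomy}, for every finite set $I$ it contains $\bZ^I$ or $\bZ_3^I$; let $(e_i)_{i\in I}$ be a basis of such a subgroup. Every permutation of this basis is induced by an element of $\Gamma$. For $S\subseteq I$, let $g_S$ fix the $e_i$ with $i\in S$ and invert the others, so that
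\[
e_i\in C(g_S)\iff i\in S.
\]

\subsection{Saturation, smallness and independence}
The formulas in the next two proofs are essentially those of \cite[Propositions 5.7 and 5.8, Theorem 5.18]{Rze24}.

\begin{proposition}\label{prop:qe}
$\Th(\Gamma)$ does not eliminate quantifiers, and $\Gamma$ is not $\aleph_0$-saturated. Consequently it is not $\aleph_0$-categorical.
\end{proposition}

\begin{proof}
Let $\theta(x,y)$ say that $C(x)\subseteq C(y)$. Let $\pi(x,y)$ consist of $xy=yx$ and the formulas $x^ky^l\ne1$ for $(k,l)\ne(0,0)$. It determines a complete quantifier-free type.

Fix $N\geq3$. By Theorem~\ref{thm:trichotomy}, there are an element $g$ of order $N^2$ or $\infty$ and a basis $(a,b)$ of a copy of $\bZ_N^2$ or $\bZ^2$. Both $(g,g^N)$ and $(a,b)$ satisfy the part of $\pi$ with $|k|,|l|<N$. The first pair satisfies $\theta$. The second does not, because some element fixes $a$ and inverts $b$. So $\pi$ is consistent both with $\theta$ and with $\neg\theta$, and quantifier elimination fails.

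The same inversion shows that $\Gamma$ omits the consistent type $\pi\cup\{\theta\}$, so it is not $\aleph_0$-saturated. Every model of an $\aleph_0$-categorical theory is $\aleph_0$-saturated.
\end{proof}

\begin{proposition}\label{prop:small}
$\Th(\Gamma)$ has IP$_n$ for every $n$ and is not small.
\end{proposition}

\begin{proof}
Take $I=\bZ_m^n$, and let $c_k$ induce the permutation of the basis that adds $1$ to the $k$-th coordinate of the index. For $0\le i_1,\dots,i_n<m$,
\[
e_0^{\,c_1^{i_1}\cdots c_n^{i_n}}\in C(g_S)\iff(i_1,\dots,i_n)\in S.
\]
So the formula $x_1^{y_1\cdots y_n}\in C(x_2)$ has IP$_n$. The case $n=1$ also shows that, for each $S\subseteq\bN$, the conditions ``$x^{y^i}\in C(z)$ if and only if $i\in S$'' ($i\in\bN$) are finitely satisfiable. This gives continuum many $3$-types.
\end{proof}

\subsection{Straight maximality}
We need to recover enough of a cyclic group from a double centraliser. A statement of this kind for elements of finite odd order is \cite[Proposition 5.24]{Rze24}. The element $v$ below comes from \cite[Lemma 5.3]{Rze24}.

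\begin{lemma}\label{lem:double}
If $h\in C^2(c)$ is conjugate to $c$, then $h^2\in\langle c\rangle$.
\end{lemma}

\begin{proof}
The group $M=\langle c,h\rangle$ is abelian and lies in $C^2(c)$. It is enough to show that $M=\langle c\rangle\times K$ for some $K$. Indeed, some element of $C(c)$ then inverts $K$. That element centralises $M$, so $K$ has exponent at most $2$, and $h^2\in\langle c\rangle$.

If $c$ has finite order, then its order is maximal in $M$, so $K$ exists. If $M$ has torsion-free rank $2$, take $K=\langle h\rangle$. In the remaining case, $M=\langle u\rangle\times T$ with $u$ of infinite order and $T$ finite, and we may write $c=u^kt$ with $k\ge1$ and $t\in T$. We show that $k=1$, so that $K=T$ works.

The assignment $c\mapsto u^k$, $t\mapsto t$ is an isomorphism $\langle c\rangle\times\langle t\rangle\to\langle u^k\rangle\times\langle t\rangle$, and hence a conjugation. Since $t\in C^2(c)$, we get $t\in C^2(u^k)$. Therefore
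\[
C(u^k)\subseteq C(u^kt)=C(c)\subseteq C(u).
\]
By Theorem~\ref{thm:trichotomy}, $\Gamma$ contains $\bZ^{k+1}$. Let $v$ square one basis element and permute the other $k$ cyclically. Then $v$ has infinite order, so it is conjugate to $u$, and $C(v^k)\subseteq C(v)$. The $k$ permuted elements commute with $v^k$, hence with $v$. So $k=1$.
\end{proof}

In Hall's group, all finite sets are known to be uniformly definable, by results of Hodges and Nies; see \cite[Section 4]{SS26}. The following weaker property holds in every infinite $\Gamma$.

\begin{theorem}\label{thm:sm}
There is a formula whose instances in $\Gamma$ include all subsets of arbitrarily large finite sets. Consequently, $\Th(\Gamma)$ is straightly maximal and has the strict order property and TP$_2$.
\end{theorem}

\begin{proof}
Take $I=\bZ_p$ with $p$ an odd prime, and let $c$ induce $e_i\mapsto e_{i+1}$. Consider
\[
X=\{e_0^{\,h^2}\mid h\in C^2(c),\ h\text{ is conjugate to }c\}.
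\]
By Lemma~\ref{lem:double}, $X\subseteq\{e_i\mid i\in I\}$. Every nonzero residue modulo $p$ contains an integer $k$ such that $c^k$ has the same order as $c$ (if that order is finite, use the Chinese remainder theorem). Taking $h=c^k$ gives $e_{2k}\in X$, so $|X|\ge p-1$. Every subset of $X$ has the form $X\cap C(g_S)$, and this set is defined by a formula $\varphi(x;e_0,c,g_S)$, where $\varphi$ does not depend on $p$ or $S$.

The subsets of $X$ and their complements in $\Gamma$ form a Boolean algebra with $|X|+1$ atoms, all of whose members are instances of $\varphi\leftrightarrow(w=1)$. This gives straight maximality. Chains of subsets of $X$ give the strict order property. For TP$_2$, identify part of a large $X$ with the set of functions $f\colon m\to m$, and put $\{f\mid f(i)=j\}$ in position $(i,j)$.
\end{proof}

\section{Ample generic automorphisms}

Let $\Gamma$ be countable, so that $\Aut(\Gamma)$ is a Polish group under pointwise convergence. We say that $\Gamma$ has \emph{ample generic automorphisms} if, for every $n$, the action of $\Aut(\Gamma)$ on $\Aut(\Gamma)^n$ by simultaneous conjugation has a comeagre orbit. We use Rosendal's general criterion for comeagre orbits, which is the topological form of the amalgamation criterion used in \cite{Rze24}.

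\begin{fact}[{\cite[Proposition 3.2]{BMT17}}]\label{fct:rosendal}
Let a Polish group $G$ act continuously and topologically transitively on a Polish space $X$. Suppose that for every neighbourhood $V$ of $1\in G$ and every nonempty open $U\subseteq X$ there is a nonempty open $U'\subseteq U$ such that $V\cdot W_1\cap W_2\neq\emptyset$ for all nonempty open $W_1,W_2\subseteq U'$. Then there is a comeagre orbit.
\end{fact}

For $\bar g\in\Gamma^n$ and a finitely generated $A\le\Gamma$, let $[\bar g,A]$ be the set of $\bar\sigma\in\Aut(\Gamma)^n$ such that $g_i$ induces $\sigma_i|_A$ for each $i$. By inner ultrahomogeneity, these sets form a basis of the topology. They shrink as $A$ grows. The next proof follows the idea of \cite[Lemma 6.2]{Rze24}, but handles the two hypotheses together.

\begin{theorem}\label{thm:ample}
If $\Gamma$ is countable and $\Age(\Gamma)$ is closed under $\times$ or under $\times\bZ$, then $\Gamma$ has ample generic automorphisms.
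\end{theorem}

\begin{proof}
Let $A\le\Gamma$ be finitely generated, let $\bar a\in A^n$, and let $W_1,W_2\subseteq[\bar a,A]$ be nonempty and open. We show that an element of $\Aut(\Gamma/A)$ conjugates a point of $W_1$ into $W_2$. This suffices by Fact~\ref{fct:rosendal}. Indeed, $A=1$ gives topological transitivity, and given $U$ and $V$ we can take $U'=[\bar a,A]\subseteq U$ with $A$ so large that $\bar a\in A^n$ and $\Aut(\Gamma/A)\subseteq V$.

Choose a finitely generated $B\ge A$ and $\bar b,\bar c\in B^n$ with $[\bar b,B]\subseteq W_1$ and $[\bar c,B]\subseteq W_2$. There is a group $F=\langle f_1,\dots,f_n\rangle$ with $B\times F\in\Age(\Gamma)$ and with homomorphisms $F\to B$ given by $f_i\mapsto b_i$ and by $f_i\mapsto c_i$. Under closure under $\times$, take $f_i=(b_i,c_i)\in B\times B$. Under closure under $\times\bZ$, take $F$ free and use Lemma~\ref{lem:free}. By Remark~\ref{rem:ext}, we may assume that $B\times F\le\Gamma$, with $B$ in its original position.

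The tuples $(b_if_i)_i$ and $(c_if_i)_i$ generate the graphs of the two homomorphisms. These are copies of $F$ meeting $B$ trivially. Both $b_if_i$ and $c_if_i$ act on $A$ as $a_i$ does, so each tuple together with $A$ generates the same semidirect product $A\rtimes F$. Hence some $h\in C(A)$ satisfies $(b_if_i)^h=c_if_i$ for all $i$. The tuples of inner automorphisms given by $(b_if_i)_i$ and $(c_if_i)_i$ lie in $W_1$ and $W_2$, respectively, and the automorphism $x\mapsto x^h$ conjugates the first to the second.
\end{proof}

\begin{remark}\label{rem:closure}
Closure under finitary HNN-extensions implies closure under $\times\bZ$, since $B\times\bZ$ is the HNN-extension along $\mathrm{id}_B$.

Suppose instead that $\Age(\Gamma)$ is closed under free products. If $\Gamma=1$, its age is closed under $\times$. Otherwise $\Gamma$ contains $\bZ$, and so it contains $B*\langle t\rangle$, with $t$ of infinite order, for every $B\in\Age(\Gamma)$. As in \cite[Proposition 3.6]{Rze24}, let $g$ fix $B$ pointwise and square $t$. For $k>0$, the element $g^k$ conjugates $t$ to $t^{2^k}$, which no element of $B$ does. Thus $\langle B,g\rangle\cong B\times\bZ$.
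\end{remark}

\section{Examples}

\begin{example}
All three cases of Theorem~\ref{thm:trichotomy} occur. The groups $S_1,S_2,S_3$ are inner ultrahomogeneous, Hall's group falls under (b), and existentially closed groups fall under (c). The theorem shows that no infinite example has finite exponent, which answers \cite[Question 7.18]{Rze24} negatively.
\end{example}

\begin{example}
Iterated HNN-extensions produce infinite torsion-free inner ultrahomogeneous groups \cite[Example 7.11]{Rze24}. By Theorem~\ref{thm:sm}, they are all straightly maximal, which answers \cite[Question 5.27]{Rze24} positively.
\end{example}

\begin{example}
The group of \cite[Example 7.15]{Rze24} has a central involution $z$ and an element $c$ of infinite order. There $h=cz$ lies in $C^2(c)$ and is conjugate to $c$, but $h\notin\langle c\rangle$. So the square in Lemma~\ref{lem:double} is needed.
\end{example}

\end{document}
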